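\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Electroweak Q-balls: exact existence domain and minimal charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Standard Model with a $U(1)$ singlet of mass $m$ has stable classical Q-balls, keeping the gauge fields and making no ansatz. They exist if and only if the portal coupling $g$ exceeds $\sqrt{\lambda\lambda_s}$, the geometric mean of the Higgs and singlet quartic couplings. They then exist precisely for charges $|Q|\geq Q_*$, where
$Q_*=C\,(m/v)\,[\lambda g(\lambda+g)]^{1/2}(g^2-\lambda\lambda_s)^{-3/2}$.
We prove that $50<C<160$ throughout the parameter space, and find the exact limit of $C$ for a light Higgs boson and at the edge of the existence domain. For the measured Higgs mass and $g\leq1$, every such Q-ball is heavier than $3.5$ TeV.
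\end{abstract}
\maketitle

A complex scalar that carries a conserved number and no Standard Model (SM) charge has one renormalizable coupling to the known particles, the one to the Higgs doublet. Higgs exchange attracts its quanta to each other and may bind them into a non-topological soliton, or Q-ball \cite{fls,coleman}. Demir proposed these electroweak Q-balls as dark matter \cite{demir}, and Pont\'on, Bai and Jain later worked out their production and detection \cite{pbj}. Two questions precede any such application: for which couplings do the solitons exist, and how many quanta does it take to make one? The second fixes the mass of the lightest soliton and controls whether solitons can be assembled from free particles in the early universe \cite{blo}. To our knowledge it has been treated only numerically at special couplings, or in limiting cases.

Here we answer both questions for the whole classical bosonic theory. Let $\lambda$, $\lambda_s$ and $g$ be the Higgs, singlet and portal couplings of Eq.~(\ref{V}) below, $m$ the physical singlet mass and $v$ the Higgs expectation value, and put $g_c=\sqrt{\lambda\lambda_s}$. By a Q-ball we mean a configuration of least energy at fixed charge $Q\neq0$. We shall prove the following. (1) For $g\leq g_c$ there is no Q-ball of any charge. This range contains all the couplings considered in \cite{demir}. (2) For $g>g_c$ there is a $Q_*>0$ such that Q-balls exist if and only if $|Q|\geq Q_*$. For $|Q|>Q_*$ they are stable against fission and against small perturbations of all the bosonic fields. (3) The threshold obeys a single law for all couplings and masses,
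\begin{equation}
Q_*=C\,Q_0,\qquad
Q_0\equiv\frac{m}{v}\,\frac{\sqrt{\lambda g(\lambda+g)}}{(g^2-\lambda\lambda_s)^{3/2}},\qquad 50<C<160 .
\label{main}
\end{equation}
Even metastable, excited or spinning scalar solitons need $|Q|>12\,Q_0$. (4) The coefficient $C$ has exact limits, Eqs.~(\ref{edge}) and (\ref{light}), at the edge $g=g_c$ and for a light Higgs boson.

The model contains the SM gauge fields, the doublet $\Phi$, and a singlet $S$ of unit charge under a global $U(1)_s$. With $s=|S|$ and $\varphi=\sqrt2\,|\Phi|$ its Lagrangian is
\begin{equation}
{\cal L}={\cal L}_{\rm gauge}+|D_\mu\Phi|^2+\tfrac12|\partial_\mu S|^2-V ,
\end{equation}
\begin{equation}
V=\tfrac12m^2s^2+W,\qquad
W=\tfrac14\lambda_ss^4+\tfrac12g\,s^2(\varphi^2-v^2)+\tfrac14\lambda(\varphi^2-v^2)^2 .
\label{V}
\end{equation}
In the notation of \cite{demir}, $g=-\kappa$ and $m^2=m_s^2-\kappa v^2$, with $m_s$ the bare singlet mass. The Higgs mass is $m_h=\sqrt{2\lambda}\,v$. We assume only that $\lambda>0$, $\lambda_s\geq0$, $m>0$, and that the electroweak vacuum is a global minimum, $V\geq0$. The last condition requires $g\geq-g_c$. Configurations have finite energy and approach this vacuum, in the sense that $s$ and $\varphi-v$ lie in the Sobolev space $H^1(\mathbb R^3)$. We write $\|\cdot\|_q$ for the $L^q$ norm.

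For $\lambda_s=m_s=0$ the scalar sector is that of Friedberg, Lee and Sirlin \cite{fls}. In this case $Q_*$ was fitted numerically in \cite{pbj} and estimated in the thin-wall approximation in \cite{pbj,hs}. A trial-function estimate for a light mediator, neglecting $\lambda_s$, is given in \cite{blo}. The condition $g>g_c$ is implicit in the frequency window that \cite{pbj} obtained by neglecting Higgs gradients, and it is also the immiscibility condition of two Bose condensates \cite{bec}. The closest rigorous work is the recent determination of the sharp binding threshold of the Yukawa--Hartree problem \cite{yh}. That problem corresponds to one corner of the present model, in which the singlet is non-relativistic, the Higgs field responds linearly and $\lambda_s$ is negligible. For a single complex field, existence above a threshold charge and stability are known \cite{bonanno}, and our proof of (2) uses the standard concentration-compactness method \cite{lions,cl}. The principal new result is the law (\ref{main}), which holds uniformly from weak Yukawa binding to complete restoration of the electroweak symmetry and up to the edge $g=g_c$.

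We first reduce the problem to the two moduli. The conserved charge is $Q={\rm Im}\int S^*\partial_tS\,d^3x$, and by charge conjugation we may take $Q>0$. Define
\begin{equation}
N=\int s^2,\qquad T=\int\left(|\nabla s|^2+|\nabla\varphi|^2\right),\qquad P=-\int W .
\end{equation}
The Schwarz inequality gives $\int|\partial_tS|^2\geq Q^2/N$. The diamagnetic inequality \cite{ll} gives $|\nabla S|\geq|\nabla s|$ and $|\vec D\Phi|^2\geq\frac12|\nabla\varphi|^2$. Dropping $|D_0\Phi|^2$ and the non-negative energy of the gauge fields, we find that every configuration of charge $Q$ has energy
\begin{equation}
E\geq\cE_Q[s,\varphi]\equiv\frac{Q^2}{2N}+\frac T2+\int V
=mQ+\frac{(Q-mN)^2}{2N}+\frac T2-P .
\label{red}
\end{equation}
Equality holds for $S=e^{i\omega t}s$ with $\omega=Q/N$, $\Phi=(\varphi/\sqrt2,0)$ and zero gauge fields. This configuration has no gauge currents, so it solves all the field equations if $(s,\varphi)$ minimizes $\cE_Q$. Hence the least energy at charge $Q$ is $M(Q)=\inf\cE_Q$, and a Q-ball exists exactly when this infimum is attained. Since $V$ is even in $s$ and in $\varphi$, the infimum is the same if these functions may change sign.

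Spreading $s$ over a large volume with $N=Q/m$ and $\varphi=v$ sends $T$ and $P$ to zero, so $M(Q)\leq mQ$. Dilating a profile so that volumes grow by a factor $\tau$ multiplies $N$, $P$ and $\int V$ by $\tau$, and $T$ by $\tau^{1/3}$. Therefore
\begin{equation}
M(\tau Q)\leq\tau\,\cE_Q[s,\varphi]-\tfrac12(\tau-\tau^{1/3})\,T\qquad(\tau\geq1),
\label{dil}
\end{equation}
and $M(Q)/Q$ is non-increasing.

Statement (1) is now immediate. For $|g|\leq g_c$, $W$ is a non-negative quadratic form in $s^2$ and $\varphi^2-v^2$. Then $P\leq0$, and Eq.~(\ref{red}) gives $E>mQ\geq M(Q)$ for every configuration. Reference \cite{demir} works with $0<\kappa<g_c$ and finds a minimum of $2V/s^2$ along a ray $\varphi-v=s\tan\theta$. On such a ray the ratio starts at $m^2+m_h^2\tan^2\theta$. It can dip below this value, but it never falls below $m^2$, which is what binding requires. The proposal of \cite{demir} can thus be realized only with a portal coupling of the opposite sign.

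From now on $g>g_c$. Put $\epsilon^2=(g-g_c)v^2$ and $\omega_0^2=m^2-\epsilon^2$. Completing squares in two ways gives
\begin{align}
V&=\tfrac12\omega_0^2s^2+\tfrac14\left[\sqrt\lambda\,(\varphi^2-v^2)+\sqrt{\lambda_s}\,s^2\right]^2+\tfrac12(g-g_c)s^2\varphi^2,
\label{sq}\\
W&=\frac\lambda4\left(\varphi^2-v^2+\frac g\lambda s^2\right)^2-\frac{g^2-g_c^2}{4\lambda}\,s^4 .
\end{align}
Thus $\inf 2V/s^2=\omega_0^2$, as one sees at $\varphi=0$ and $s^2=v^2\sqrt{\lambda/\lambda_s}$ (or $s\to\infty$ if $\lambda_s=0$). The assumption $V\geq0$ therefore means $\epsilon\leq m$. We also obtain
\begin{equation}
2P\leq\epsilon^2N,\qquad P\leq\frac{g^2-g_c^2}{4\lambda}\int s^4 .
\label{Pb}
\end{equation}

By Eq.~(\ref{red}), a profile has $\cE_Q<mQ$ exactly when $T<2P$ and $|Q-mN|<\sqrt{N(2P-T)}$. The charges with $M(Q)<mQ$ thus form an open set. As $M(Q)/Q$ is non-increasing, this set is a half-line $(Q_*,\infty)$, with
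\begin{equation}
Q_*=\inf_{T<2P}\left[mN-\sqrt{N(2P-T)}\right].
\label{Qs}
\end{equation}
We take this as the definition of $Q_*$ and show later that it is the threshold for existence. We compare it with
\begin{equation}
N_*\equiv\inf_{T<2P}N=\inf_{P>0}N\left(\frac{T}{2P}\right)^{3/2},
\label{Ns}
\end{equation}
where the second form follows by dilation. Clearly $Q_*\leq mN_*$. For a profile with $T<2P$, put $c=(1-T/2P)^{1/2}$. Then $N\geq N_*(1-c^2)^{-3/2}$, and by Eq.~(\ref{Pb}) the bracket in Eq.~(\ref{Qs}) is at least $N(m-c\epsilon)$. Write $m-c\epsilon=(m-\epsilon)+\epsilon(1-c)$ and use $(1-c)(1+c)^3\leq27/16$. This gives
\begin{equation}
\frac{4}{3\sqrt3}\;\leq\;1-\left(1-\frac4{3\sqrt3}\right)\frac\epsilon m\;\leq\;\frac{Q_*}{mN_*}\;\leq\;1 .
\label{rel}
\end{equation}

To find $N_*$ we introduce
\begin{equation}
\alpha=\frac\lambda g,\quad \eta=1-\frac{g_c^2}{g^2}\in(0,1],\quad
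s=\sqrt\alpha\,v\,u,\quad\varphi=vf,\quad w=1-f^2,\quad \vec x=L\vec y,
\end{equation}
with $L^{-1}=v\sqrt{\lambda\eta}$. Let $n=\int u^2d^3y$ and $T_u=\int|\nabla u|^2d^3y$, and define $T_f$, $T_w$ likewise. Since $W=\frac14\lambda v^4[(u^2-w)^2-\eta u^4]$, we have $N=\alpha v^2L^3n$ and $T-2P=v^2L\,G$, where
\begin{equation}
G=\alpha T_u+T_f-p_\eta,\qquad
p_\eta=\frac12\int\left[u^4-\frac{(u^2-w)^2}{\eta}\right]d^3y .
\label{G}
\end{equation}
Let $n_*(\alpha,\eta)$ be the infimum of $n$ over profiles with $G<0$. Collecting the factors,
\begin{equation}
mN_*=C_0Q_0,\qquad C_0=\frac{n_*(\alpha,\eta)}{\alpha\sqrt{1+\alpha}} .
\label{C0}
\end{equation}
With this choice of $L$, the singlet quartic enters only through the stiffness $1/\eta$ of the constraint $u^2+f^2=1$. Hence $n_*$ is non-increasing in $\eta$. For all $\lambda_s$ at once, it is bounded below by its value at $\eta=1$ and above by any trial profile that obeys the constraint.

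The lower bound uses the best constants $D$ and $K$ in the inequalities
\begin{equation}
\|u\|_3^2\leq D\sqrt{T_u\,n},\qquad K\int|u|^{10/3}\leq T_u\,n^{2/3}.
\label{GN}
\end{equation}
The first is saturated by the positive radial solution $R\in H^1$ of $\nabla^2R=R-R^2$ \cite{weinstein}. This solution obeys $\int|\nabla R|^2=\int R^2=\frac12\int R^3$, so $D^3=4/\|R\|_2^2$. Bounds in closed form follow by Nasibov's method \cite{nasibov}. For $2<q<6$ let $1/q'=1-1/q$ and $1/\rho=1/2-1/q$. The sharp Hausdorff--Young inequality \cite{beckner} states that $\|u\|_q\leq A_q\|\hat u\|_{q'}$, where $\hat u(\xi)=\int e^{-2\pi i\xi\cdot y}u$ and $A_q^2=(q'^{1/q'}/q^{1/q})^3$. H\"older's inequality then gives, for any $\mu>0$,
\begin{equation}
\|u\|_q^2\leq A_q^2\,(T_u+\mu^2n)\left[\int\frac{d^3\xi}{(\mu^2+4\pi^2\xi^2)^{\rho/2}}\right]^{2/\rho}.
\end{equation}
For $q=3$ the integral is $1/(32\pi\mu^3)$, and we take $\mu^2=T_u/n$. For $q=10/3$ it is $1/(6\pi^2\mu^2)$, and we take $\mu^2=2T_u/3n$. The results are
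\begin{equation}
D^3\leq\frac{27}{256\pi},\qquad
K\geq\frac35\left(\frac{12\pi^2}{5}\right)^{2/3}\frac{7^{7/2}}{100\cdot3^{3/2}}>8.642 .
\end{equation}

We estimate $p_1=\int(u^2w-w^2/2)$ in two ways. The first uses the fact that the Higgs field cannot be depleted below zero, $w\leq1$. The integrand is then at most $u^4/2$ for $u\leq1$ and at most $u^2-1/2$ for $u\geq1$. Both are bounded by $\frac34(\frac45)^{5/3}u^{10/3}\leq0.5171\,u^{10/3}$, so
\begin{equation}
k\,p_1\leq n^{2/3}\,T_u,\qquad k=16.71 .
\label{I}
\end{equation}

The second uses the gradient energy of the Higgs field and applies the cubic inequality to both fields, a device also used in \cite{yh}. Let $w_+=\max(w,0)$ and $X=T_f+\frac12\|w_+\|_2^2$. Since $|\nabla w_+|\leq2|\nabla f|$, we have $X\geq\|\nabla w_+\|_2\|w_+\|_2/\sqrt2$, and hence $\|w_+\|_3^2\leq\sqrt2DX$. Therefore
\begin{equation}
\int u^2w_+\leq\|u\|_3^2\|w_+\|_3\leq2\sqrt{\frac nb\,T_uX}\leq\frac nb\,T_u+X,
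\end{equation}
where
\begin{equation}
b=\frac{2\sqrt2}{D^3}=\frac{\|R\|_2^2}{\sqrt2}\geq\frac{512\sqrt2\,\pi}{27}>84.25 .
\end{equation}
It follows that $p_1\leq(n/b)T_u+T_f$. Applying this to the dilation of the profile that has $n=b\beta$, we get for every profile and every $\beta>0$
\begin{equation}
(b\beta)^{2/3}p_1\leq n^{2/3}(\beta T_u+T_f).
\label{II}
\end{equation}

Now add $\alpha-\beta$ times Eq.~(\ref{I}) to Eq.~(\ref{II}). Since $G<0$ implies $\alpha T_u+T_f<p_1$, we conclude that
\begin{equation}
n_*^{2/3}\geq k(\alpha-\beta)+(b\beta)^{2/3}\qquad(0<\beta\leq\alpha).
\label{low}
\end{equation}
For $\alpha\leq0.45$ take $\beta=\alpha$, which gives $C_0\geq b/\sqrt{1+\alpha}>69$. For $\alpha>0.45$ take $\beta=0.45$. Then $(b\beta)^{2/3}>11.28$, so $n_*^{2/3}\geq k(\alpha+d)$ with $d=0.225$. The arithmetic-geometric mean inequality, applied to $d(1+\alpha)$ and two copies of $(1-d)\alpha/2$, gives $(\alpha+d)^3\geq\frac{27}4d(1-d)^2\alpha^2(1+\alpha)$. Hence $C_0^2\geq\frac{27}{4}k^3d(1-d)^2>4250$. In both cases $C_0>65$.

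For the upper bound take $u^2=w=t\,e^{-y^2}$ with $0<t<1$. Expanding $|\nabla f|^2=u^2|\nabla u|^2/(1-u^2)$ in powers of $u^2$, we find
\begin{equation}
n=\pi^{3/2}t,\quad T_u=\tfrac32\pi^{3/2}t,\quad T_f=\tfrac32\pi^{3/2}t^2\ell,\quad p_\eta=\tfrac12(\pi/2)^{3/2}t^2,
\end{equation}
where $\ell=\sum_{j\geq0}t^j(j+2)^{-5/2}$. By dilation,
\begin{equation}
n_*^{2/3}\leq n^{2/3}\,\frac{\alpha T_u+T_f}{p_\eta}=6\sqrt2\,\pi\,t^{2/3}\left(\frac\alpha t+\ell\right).
\end{equation}
Choose $t=\alpha/(\alpha+a)$ with $a=0.65$. Then
\begin{equation}
C_0^2\leq(6\sqrt2\,\pi)^3\,\frac{[a+(1-t)\ell]^3}{a^2(1-t)+a^3t}.
\end{equation}
The coefficients of $\ell$ decrease, so $(1-t)\ell\leq2^{-5/2}(1-t)+3^{-5/2}t$. By convexity the numerator is at most $0.827^3(1-t)+0.715^3t$. The fraction is therefore at most $\max(0.827^3/a^2,\,0.715^3/a^3)<1.34$. As $(6\sqrt2\,\pi)^3<18950$, we have shown that
\begin{equation}
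65<C_0<160 .
\label{C0b}
\end{equation}
Together with Eqs.~(\ref{rel}) and (\ref{C0}), and $65\cdot4/(3\sqrt3)>50$, this proves Eq.~(\ref{main}).

The same quantity controls solitons that do not minimize the energy. Consider any non-vacuum solution $S=e^{i\omega t}\sigma(\vec x)$, $\Phi=\Phi(\vec x)$ with zero gauge fields and a bound-state frequency $|\omega|\leq m$. The functions $\sigma$ and $\Phi$ may be complex and need have no symmetry. The virial identity \cite{derrick} reads
\begin{equation}
\tfrac16\int\left(|\nabla\sigma|^2+2|\nabla\Phi|^2\right)=P-\tfrac12(m^2-\omega^2)N .
\end{equation}
It forces $P>0$, so there is no such solution for $g\leq g_c$. For $g>g_c$, the left side is at least $T/6$, and $N\geq2P/m^2$. Hence $T/2P\leq3\omega^2/m^2$, and Eq.~(\ref{Ns}) gives
\begin{equation}
|Q|=|\omega|N\geq\frac{m^2}{\omega^2}\,\frac{mN_*}{3\sqrt3}>12\,Q_0 .
\end{equation}
This completes the estimates in (3). In particular, the arbitrarily small Q-balls of \cite{kusenko} do not occur in this model, despite its cubic coupling.

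We turn to existence, which rests on the following compactness property. \emph{Let $(s_j,\varphi_j)$ be non-negative profiles with $\cE_Q\to M(Q)$ and $T_j<2P_j$. After translations, a subsequence converges to a minimizer $(s,\varphi)$, with $s_j\to s$ in $H^1$ and $\nabla\varphi_j\to\nabla\varphi$ in $L^2$.}

To prove it, note that $T_j$, $\int V$ and $1/N_j$ are bounded. By the Sobolev inequality $s_j$ and $\varphi_j-v$ are bounded in $L^6$. The set where $\varphi_j<v/2$ therefore has bounded volume and makes a bounded contribution to $N_j$. Outside it, $s_j^2\leq8V/\epsilon^2$ by Eq.~(\ref{sq}). Thus $s_j$ is bounded in $H^1$, and so in $L^4$. The square in Eq.~(\ref{sq}) then bounds $\varphi_j^2-v^2$, and with it $\varphi_j-v$, in $L^2$. Next, Eq.~(\ref{Pb}) and interpolation give
\begin{equation}
T_j<2P_j\leq{\rm const}\int s_j^4\leq{\rm const}\;N_j^{1/2}T_j^{3/2}.
\label{nv}
\end{equation}
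So $T_j$ and $\int s_j^4$ stay away from zero. A bounded sequence in $H^1$ that does not tend to zero in $L^4$ has, after translations, a subsequence with a non-zero weak limit \cite{lions}. We may therefore assume that $s_j\to s\neq0$ and $\varphi_j-v\to\varphi-v$ weakly in $H^1$, and that $Q/N_j\to\omega>0$.

Let primes refer to the remainder profile $(s_j-s,\;v+\varphi_j-\varphi)$. Up to terms that tend to zero, each of $N_j$, $T_j$ and $\int V$ is the sum of its values on the limit and on the remainder. For $N_j$ and $T_j$ this is weak convergence. The potential is a sum of monomials in $s$ and $\varphi-v$ of degrees $q=2,3,4$. Each of their cross terms contains a fixed $L^q$ function and a factor that is bounded in $L^q$ and tends to zero locally in $L^q$, so its integral vanishes. With $Q_1=\omega\int s^2\in(0,Q]$ we obtain
\begin{equation}
M(Q)=\cE_{Q_1}[s,\varphi]+\lim_{j\to\infty}\left[\tfrac12\omega^2N_j'+\tfrac12T_j'+\int V'\right].
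\label{split}
\end{equation}
The bracket is the energy of the remainder at charge $\omega N_j'\to Q-Q_1$. As $M(Q)/Q$ is non-increasing, its limit is at least $(Q-Q_1)M(Q)/Q$. If $Q_1<Q$, Eq.~(\ref{dil}) with $\tau=Q/Q_1$ gives $\cE_{Q_1}[s,\varphi]>Q_1M(Q)/Q$, which contradicts Eq.~(\ref{split}). Hence $Q_1=Q$. The limit is then a minimizer, and the non-negative terms in the bracket tend to zero, as claimed.

For $Q>Q_*$ we have $M(Q)<mQ$, so every minimizing sequence eventually has $T_j<2P_j$, and a Q-ball exists. For $Q=Q_*$, take minimizers at charges $Q_j\downarrow Q_*$. They have $T_j<2P_j$ and $\cE_{Q_*}\leq\cE_{Q_j}<mQ_j\to mQ_*=M(Q_*)$, so a Q-ball exists here too. For $Q<Q_*$, a minimizer would give $M(\tau Q)<m\tau Q$ for all $\tau>1$ by Eq.~(\ref{dil}), contrary to the definition of $Q_*$. Thus Q-balls exist exactly for $Q\geq Q_*$.

The minimizer can be taken spherical and monotonic. Indeed, replace $\varphi$ by $\min(\varphi,v)$, and then replace $s$ and $v-\varphi$ by their symmetric decreasing rearrangements. Both steps keep $N$ fixed, and neither raises $T$ or lowers $P$ \cite{ll}. Stationarity of a minimizer under dilation gives $\int V=\omega Q/2-T/6$, so $M=\omega Q+T/3$. Since $V\geq0$,
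\begin{equation}
\omega Q<M(Q)\leq2\omega Q .
\label{vir}
\end{equation}

We now prove the two limits in (4). First let $\lambda_s\uparrow g^2/\lambda$ at fixed $g$, $\lambda$, $m$ and $v$, so that $\eta\to0$. We claim that
\begin{equation}
C\to\frac{n_\sigma(\alpha)}{\alpha\sqrt{1+\alpha}},\qquad
n_\sigma=\inf\left\{n:\ u^2+f^2=1,\ \ \alpha T_u+T_f<\tfrac12\int u^4\right\}.
\label{edge}
\end{equation}
Thus $Q_*$ diverges with the exact exponent $3/2$, and its amplitude is that of a nonlinear sigma model. Since $\epsilon/m\to0$, Eq.~(\ref{rel}) reduces the claim to $n_*\to n_\sigma$. We know that $n_*$ is monotonic in $\eta$ and at most $n_\sigma$, so it has a limit $\bar n\leq n_\sigma$.

For the converse, take $\eta_j\to0$ and rearranged profiles with $G<0$ and $n\to\bar n$. They satisfy $\alpha T_u+T_f<p_1\leq n$ and $\int(u^2-w)^2<\eta_j\int u^4$. As $0\leq1-f\leq w$, both $u$ and $1-f$ are bounded in $H^1$. Radial functions that are bounded in $H^1(\mathbb R^3)$ have a subsequence converging in $L^4$ \cite{strauss}. The limit has $u\neq0$ by the argument of Eq.~(\ref{nv}). It also has $w=u^2$, $n\leq\bar n$ and $\alpha T_u+T_f\leq\frac12\int u^4$. An arbitrarily small dilation makes the last inequality strict, so $n_\sigma\leq\bar n$.

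The second limit is that of a light Higgs boson, $\lambda/g\to0$ and $\lambda\lambda_s/g^2\to0$. We claim that, uniformly in the allowed values of $m$,
\begin{equation}
C\to b=\frac{\|R\|_2^2}{\sqrt2},\qquad\text{that is,}\qquad
Q_*=\|R\|_2^2\,\frac{m\,m_h}{2g^2v^2}\,[1+o(1)] .
\label{light}
\end{equation}
This is the regime of the Yukawa--Hartree problem \cite{yh}. What we add is that the relativistic, nonlinear theory has this threshold as its limit. Equation (\ref{low}) gives $C_0\geq b/\sqrt{1+\alpha}$. In the other direction, fix $B>2$ and take $u^2=\alpha B\,R(\sqrt2\,y)^2$ and $w=\alpha B\,R(\sqrt2\,y)$. Then
\begin{equation}
n=\tfrac12\alpha bB,\qquad G=\tfrac12\alpha^2b\left[2B-B^2+O(\alpha)+O(1-\eta)\right].
\end{equation}
So $G$ is eventually negative, and letting $B\downarrow2$ shows that $C_0\to b$.

It remains to show that $Q_*/mN_*\to1$. The Q-ball of charge $Q_*$ has $M=mQ_*$, so $m/2\leq\omega<m$ by Eq.~(\ref{vir}). Equation (\ref{red}) then gives $2P-T=(m-\omega)^2N>0$. It follows that $N_*\leq N=Q_*/\omega\leq2N_*$, and so $n=O(\alpha)$. By the H\"older and Sobolev inequalities, $\int u^2w_+\leq\|u\|_{12/5}^2\|w_+\|_6\leq{\rm const}\;n^{3/4}T_u^{1/4}T_f^{1/2}$. Subtracting $\alpha T_u+T_f$ and maximizing over $T_f$ and $T_u$, we get $-G\leq{\rm const}\;n^3/\alpha$. Finally $m^2\geq\epsilon^2\geq gv^2\eta/2$, so
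\begin{equation}
\left(1-\frac\omega m\right)^2=\frac{gv^2\eta}{m^2}\,\frac{(-G)}{n}=O(\alpha).
\end{equation}
Since $\omega N_*\leq Q_*\leq mN_*$, Eq.~(\ref{light}) follows.

Next we discuss stability for $Q>Q_*$. Applied to minimizers, Eq.~(\ref{dil}) shows that $M(Q)/Q$ decreases strictly for $Q\geq Q_*$. Split the charge into two or more non-zero parts $Q_i$. If all $|Q_i|<Q$, then $\sum M(|Q_i|)>\sum|Q_i|M(Q)/Q\geq M(Q)$. If some $|Q_i|\geq Q$, the same conclusion holds because $M$ is positive and non-decreasing. Fission and the emission of singlet quanta therefore cost energy. No SM particle carries $U(1)_s$ charge, so there is no evaporation into fermions either \cite{demir}.

Stability under perturbations follows by the argument of Cazenave and Lions \cite{cl}. Take any configurations of all the bosonic fields with charges $Q_j\to Q$ and energies $E_j\to M(Q)$. By Eq.~(\ref{red}), $1/N_j$ is bounded, so $\cE_Q-\cE_{Q_j}\to0$ on their moduli. These moduli are thus a minimizing sequence for $\cE_Q$, and by compactness their distance from the set of minimizers, in the norm $\|s\|_{H^1}+\|\nabla\varphi\|_2$, tends to zero. The energy in the gauge fields is at most $E_j-\cE_{Q_j}$ and also tends to zero. Energy and charge are conserved. Hence a solution that starts with energy and charge close enough to $M(Q)$ and $Q$ stays as close as we please to the set of Q-balls, in this gauge-invariant sense, throughout its evolution. This completes (2).

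These results can be compared with the published values. The bounce action $\frac8{27}\|R\|_2^2\simeq38.8$ quoted in \cite{bishara} gives $b\simeq92.6$; this number was not used in any proof. The numerical value $Q_*\simeq19.5$ found in \cite{pbj} for $g=1.5$, $\lambda=0.13$ and $\lambda_s=m_s=0$ corresponds to $C\simeq95$. The light-mediator estimate of \cite{blo} corresponds to $C\simeq103$, which Eq.~(\ref{light}) replaces by the exact limit. At the benchmark point of \cite{blo}, $bQ_0\simeq3.3$, consistent with the smallest stable integer charge, four, found there. The thin-wall estimate $256\pi^4\lambda/81g^2$ of \cite{hs} corresponds for $g\ll\lambda$ to $C\simeq308$, and is therefore too large by at least a factor $1.9$.

For dark matter searches, Eq.~(\ref{main}) gives bounds that do not depend on the unknown $m$ and $\lambda_s$. Use $m^2\geq(g-g_c)v^2$, together with $(g-g_c)(g+g_c)^{3/2}\leq1.052\,g^{5/2}$ and $(g-g_c)(g+g_c)^3\leq\frac{27}{16}g^4$. Every electroweak Q-ball then has
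\begin{equation}
|Q|>47\,\frac{\sqrt{\lambda(\lambda+g)}}{g^2},\qquad
M\geq mQ_*>38\,v\,\frac{\sqrt{\lambda(\lambda+g)}}{g^{3/2}} .
\end{equation}
With $\lambda=0.129$, $v=246$ GeV and $g\leq1$, this means $|Q|>17$ and $M>3.5$ TeV. Stable classical seeds with only a few quanta, which favor the synthesis of solitons from free particles \cite{blo}, thus require $g>1$ when the mediator is the SM Higgs boson.

In summary, stable electroweak Q-balls exist exactly when $g>\sqrt{\lambda\lambda_s}$ and $|Q|\geq Q_*$. The threshold equals $90\,Q_0$ to within a factor $1.8$ for all couplings and masses, and its coefficient is determined exactly in two limits. We have not found $C$ in closed form at general couplings, nor shown that the minimizer is unique up to symmetries. All statements concern the classical theory with the tree-level potential. Quantum corrections shift stability boundaries \cite{sxz}, and we expect them to matter when $Q_*$ is of order one or when $g^2-\lambda\lambda_s$ is as small as its loop corrections.

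\end{document}
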